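\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
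\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}[1]{\mathsf{Cell}(#1)}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Loc}[1]{\mathrm{Loc}\langle\, #1 \,\rangle}
\newcommand{\tensLoc}[1]{\mathrm{Loc}_{\otimes}\langle\, #1 \,\rangle}
\newcommand{\Thick}[1]{\mathrm{Thick}\langle\, #1 \,\rangle}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}

\begin{document}

\title[Stratification via residue objects]{Stratification in equivariant Kasparov theory via residue objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every finite group $G$, the localizing tensor ideals of the category of $G$-cell C*-algebras are classified by the subsets of the spectrum of the representation ring, and that this space is the Balmer spectrum of the compact objects.
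Dell'Ambrogio and Martos proved this when all nontrivial elements of $G$ have prime order, and conjectured it in general.
Our argument stays inside the ordinary Kasparov category and uses neither $\infty$-categories nor any stratification or descent theorem.
It attaches to each prime ideal an explicit residue object induced from a cyclic subgroup, and its main input is the equivariant Thom isomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection*{Cell algebras and stratification}
Let $G$ be a finite group.
By work of Meyer and Nest \cite{MN06}, the Kasparov category $\KK^G$ of separable $G$-C*-algebras is a tensor triangulated category (\emph{tt-category}) with countable coproducts.
The orbit algebras $\Cont(G/H)$ generate a localizing tt-subcategory $\Cell{G}$, whose objects are the \emph{$G$-cell algebras} of \cite{Del14}.

One would like to know when a cell algebra can be built from another one using triangles, countable sums and tensor products.
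This amounts to classifying the localizing tensor ideals of $\Cell{G}$.
Following \cite{BF11} and \cite{BHS23}, Dell'Ambrogio and Martos \cite{DM24} assign to each such ideal a support inside the Balmer spectrum $\Spc(\Cell{G}^c)$ of the compact objects.
They call $\Cell{G}$ \emph{countably stratified} if every subset of the spectrum is the support of exactly one localizing tensor ideal.

\subsection*{Results for finite groups}
Write $\Rep(G)$ for the complex representation ring.

\begin{Thm}[see Section~\ref{subsec:BF}]
\label{Thm:main}
For every finite group $G$, the category $\Cell{G}$ is countably stratified, and the countable Balmer--Favi support defines a bijection
\[
\left\{
\begin{array}{c}
\textrm{localizing tensor ideals} \\
\textrm{of } \Cell{G}
\end{array}
\right\}
\overset{\sim}{\longrightarrow}
\left\{
\begin{array}{c}
\textrm{subsets of } \Spec(\Rep(G))
\end{array}
\right\}.
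\]
\end{Thm}

Here the Balmer and Zariski spectra are identified by the next result.

\begin{Thm}[see Theorem~\ref{Thm:Spc}]
\label{Thm:Spc-intro}
For every finite group $G$, the comparison map $\rho\colon \Spc(\Cell{G}^c)\to \Spec(\Rep(G))$ is a homeomorphism.
\end{Thm}

For groups whose nontrivial elements have prime order, these are the main results of Dell'Ambrogio and Martos \cite[Thms.\,1.2 and 1.3]{DM24}.
The general statements are their Conjectures 1.5 and~1.4.
(The bijection displayed in their Theorem~1.2 is phrased for `localizing subcategories'. This has to be read as `localizing tensor ideals', as in their definition of stratification; see Remark~\ref{Rem:ideals}.)

\subsection*{Earlier approaches}
The proof in \cite{DM24} uses $\infty$-categories to embed $\Cell{G}$ in a category with all small coproducts.
It stratifies the latter by combining the spectrum for groups of prime order \cite{DM21}, a theorem of Arano--Kubota \cite{AK18}, the stratification theorem of \cite{DS16}, and the descent theorems of \cite{BHS23} and \cite{BCHS24}.
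It then returns to $\Cell{G}$ through the theory of well generated categories.

More recently, Bunke and D\"unzinger \cite{BD26} have used parametrized $\infty$-categories to identify the enlarged category with that of modules over equivariant K-theory in genuine $G$-spectra.
Such modules were stratified by Barthel, Castellana, Heard, Naumann and Pol \cite[\S8]{BCHNP}.
As anticipated in \cite[Rem.\,1.8]{DM24}, this gives a route to all finite groups, again followed by the passage from small to countable coproducts.
So we claim novelty for our proof rather than for the statements.
It uses none of the results listed in these two paragraphs.

\subsection*{Residue objects}
For each prime $\gp\subset\Rep(G)$ we construct a cell algebra $\kappa(\gp)$ and check three properties (Proposition~\ref{Prop:residue}):
\begin{itemize}
\item every $A\otimes\kappa(\gp)$ is a coproduct of suspensions of $\kappa(\gp)$;
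\item an element $r\in \Rep(G)$ acts invertibly on $\kappa(\gp)$ precisely when $r\notin\gp$;
\item the objects $\kappa(\gp)$ generate $\Cell{G}$.
\end{itemize}
Both theorems follow quickly from these.

The construction rests on the Euler class $\lambda_H\in\Rep(H)$ of the reduced regular representation of a subgroup~$H$.
Its cone is built from the orbits $H/L$ with $L$ a proper subgroup, which permits an induction on the order of the group.
Inverting it kills the K-theory of all proper subgroups and leaves a ring which is unramified over~$\bbZ$.
The residue fields of this ring are therefore realized by localized Moore objects, over which one can argue by choosing bases.
We obtain $\kappa(\gp)$ by inducing such an object to~$G$.
The projection formula then does the work for which descent theorems were previously needed.

\begin{Rem}
\label{Rem:credit}
The individual ingredients are known.
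Classifying localizing subcategories by residue objects is the method of Neeman \cite{Nee92}, axiomatized in \cite{HPS97}.
Dell'Ambrogio \cite{Del11} applied it to $\Cell{1}$, and our proof extends his.
Localization of $\Rep(H)$ at Euler classes is classical \cite[\S7.7]{tD79}.
Euler classes are used to reduce to cyclic subgroups in \cite[\S5]{MNN19}, and the class $\lambda_H$ is used in KK-theory by Bunke \cite{Bun23}.
Inverting it is the counterpart of the geometric fixed points on which \cite[\S8]{BCHNP} relies, and for $H$ of prime order it is the localization studied in \cite{DM21}.
Lemma~\ref{Lem:Segal} is a form of a result of Segal \cite[Prop.\,3.7]{Seg68a}, which we reprove with a class function borrowed from the proof of Brauer's theorem \cite[\S10.3]{Ser77}.
Our deduction of the Balmer spectrum is modelled on \cite[Thm.\,3.1]{Del10}.
\end{Rem}

\section{Preliminaries on cell algebras}
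\label{sec:prelim}

All groups are finite and all coproducts are countable.
Thus a \emph{localizing} subcategory is a triangulated subcategory closed under countable coproducts; it is automatically thick.
An object is \emph{compact} if the functor it corepresents preserves countable coproducts and has countable values.
The symbols $\Loc{\cat E}$, $\tensLoc{\cat E}$ and $\Thick{\cat E}$ stand for the localizing subcategory, the localizing tensor ideal and the thick subcategory generated by~$\cat E$.

\subsection{Basic structure}

\begin{Rec}
\label{Rec:KK}
We use the following standard facts.
See \cite{MN06} and \cite[\S2]{Del14} for (a)--(c), and \cite[Cor.\,2.4]{Del10} for~(d).
\begin{enumerate}[\rm(a)]
\item
$\Cell{G}:=\Loc{\Cont(G/H)\mid H\leq G}\subseteq\KK^G$ is an essentially small tt-category with unit $\unit=\mathbb C$ and $\Sigma^2\cong\mathrm{Id}$.
Its tensor product preserves coproducts.
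Extensions with an equivariant completely positive contractive section give exact triangles.
\item
For $H\leq G$ and $g\in G$, the functors $\Res^G_H$, $\Ind^G_H$ and $B\mapsto{}^gB$ are exact and preserve coproducts and cell algebras.
Restriction and conjugation are tensor functors, and induction is adjoint to restriction on both sides.
Induction is transitive, and
\begin{gather*}
\Ind_H^G\unit\cong\Cont(G/H),\qquad \Ind^G_{gHg^{-1}}({}^gB)\cong\Ind^G_HB,\\
A\otimes\Ind^G_HB\cong\Ind^G_H(\Res^G_HA\otimes B).
\end{gather*}
The last isomorphism is the \emph{projection formula}.
\item
The objects $\Cont(G/H)$ are compact, and the compact objects form a tt-subcategory $\Cell{G}^c$.
Equivariant K-theory is given by
\[
\Kth^H_*(A)=\KK^H_*(\unit,\Res^G_HA)\cong\KK^G_*(\Cont(G/H),A).
\]
We have $\Kth^G_0(\unit)=\End(\unit)=\Rep(G)$ and $\Kth^G_1(\unit)=0$.
\item
If $\cat E$ is a countable set of compact objects, then $\Loc{\cat E}\cap\Cell{G}^c=\Thick{\cat E}$.
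\end{enumerate}
\end{Rec}

\begin{Not}
\label{Not:K}
Put $\uK(A):=\bigoplus_{H\leq G}\Kth^H_*(A)$.
Since the orbit algebras generate $\Cell{G}$, the functor $\uK$ detects zero objects and isomorphisms.
By adjunction,
\begin{equation}
\label{eq:K-Ind}
\Kth^G_*(\Ind^G_HB)\cong\Kth^H_*(B).
\end{equation}
Decomposing $G/L$ into $H$-orbits, we see that $\Kth^H_*(\Cont(G/L))$ is a finite sum of representation rings.
Hence, by Recollection~\ref{Rec:KK}(d), the abelian group $\uK(A)$ is finitely generated whenever $A$ is compact.

An element $r\in\Rep(G)$ acts on every object $A$ as $\id_A\otimes r$.
The induced map on $\Kth^H_*(A)$ is multiplication by $\res^G_H(r)$.
We write $A/r:=A\otimes\cone(r)$ for the cone of this action.
\end{Not}

\subsection{Inverting characters}

\begin{Cons}
\label{Cons:loc}
Let $S\subseteq\Rep(G)$ be a multiplicative subset.
It is countable, so there is a sequence $s_1,s_2,\ldots$ in $S$ which takes every value infinitely often.
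Set
\[
S^{-1}A:=A\otimes\operatorname{hocolim}\big(\unit\xrightarrow{s_1}\unit\xrightarrow{s_2}\cdots\big).
\]
Since $\uK$ is homological and preserves coproducts, the natural map $A\to S^{-1}A$ identifies $\uK(S^{-1}A)$ with $S^{-1}\uK(A)$.
It follows that $S$ acts invertibly on $S^{-1}A$, and that $A\to S^{-1}A$ is an isomorphism if $S$ acts invertibly on~$A$.
In particular, two sequences give isomorphic objects, as one sees by applying both constructions in turn.
We write $A_\gp$, $A[r^{-1}]$ and $A_\bbQ$ when $S$ is the complement of a prime~$\gp$, the set of powers of~$r$, and the set of positive integers, respectively.
\end{Cons}

\begin{Lem}
\label{Lem:telescope}
If $S$ is multiplicatively generated by $S_0$, then every $A\in\Cell{G}$ lies in the localizing subcategory generated by $S^{-1}A$ and the $A/s$ for $s\in S_0$.
\end{Lem}

\begin{proof}
Consider the Verdier quotient by this subcategory.
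The quotient functor preserves coproducts \cite[Lem.\,3.2.10]{Nee01}, hence homotopy colimits, and it inverts the action on $A$ of every $s\in S$.
A homotopy colimit of isomorphisms is isomorphic to its first term, so $A\cong S^{-1}A\cong0$ in the quotient.
\end{proof}

\subsection{Spectra and supports}

\begin{Rec}
\label{Rec:support}
Let $\cat T=\Cell{G}$.
The points of $\Spc(\cat T^c)$ are the prime thick tensor ideals $\cat P\subsetneq\cat T^c$.
The sets $\supp(A)=\{\cat P\mid A\notin\cat P\}$, for $A\in\cat T^c$, form a basis of closed subsets \cite{Bal05}.
The comparison map of \cite{Bal10} sends $\cat P$ to the prime ideal
\[
\rho(\cat P)=\{r\in\Rep(G)\mid\unit/r\notin\cat P\}.
\]

Suppose that $\Spc(\cat T^c)$ is noetherian, as we will prove.
For a specialization closed subset~$Y$, let $\cat T^c_Y$ consist of the compact objects supported in~$Y$.
There is an associated exact triangle $e_Y\to\unit\to f_Y\to\Sigma e_Y$ with
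\[
e_Y\otimes\cat T=\Loc{\cat T^c_Y}=\Ker(f_Y\otimes-);
\]
see \cite[\S2]{Del10}.
Write $\{\cat P\}=Y_1\smallsetminus Y_2$ with $Y_1,Y_2$ specialization closed, and put $g(\cat P):=e_{Y_1}\otimes f_{Y_2}$.
The \emph{countable Balmer--Favi support} \cite[\S4.1]{DM24} of an object $A\in\cat T$ is the set of those $\cat P$ with $g(\cat P)\otimes A\neq0$.
The support of a subcategory is the union of the supports of its objects.
\end{Rec}

\section{Euler classes and prime ideals}
\label{sec:Euler}

For a finite group $H$, let $V_H$ be the orthogonal complement of the invariant line in the complex regular representation.
Its \emph{Euler class} is
\[
\lambda_H:=\sum_i(-1)^i[\Lambda^iV_H]\in\Rep(H).
\]
From now on $\ell$ is a prime number or zero, and $\bbF_\ell$ is the prime field of characteristic~$\ell$, so that $\bbF_0=\bbQ$.
We write $k(\gq)$ for the residue field of a prime ideal~$\gq$, and call its characteristic the \emph{characteristic of~$\gq$}.

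\begin{Lem}
\label{Lem:Euler}
Let $H$ be a group of order~$n$.
\begin{enumerate}[\rm(a)]
\item
The character $\lambda_H$ takes the value $n$ at every $h$ with $\langle h\rangle=H$, and vanishes elsewhere.
Thus $\lambda_H^2=n\lambda_H$, the restriction of $\lambda_H$ to any proper subgroup is zero, and $\lambda_H=0$ unless $H$ is cyclic.
\item
The ring $\Rep(H)[\lambda_H^{-1}]\otimes\bbF_\ell$ is a finite, possibly empty, product of fields.
That is, it equals $\prod_\gq k(\gq)$, where $\gq$ runs through the primes of $\Rep(H)$ of characteristic $\ell$ which do not contain~$\lambda_H$.
\item
In $\Cell{H}$ we have $\unit/\lambda_H\in\Thick{\Cont(H/L)\mid L\lneq H}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $V=V_H$.

(a) The value $\lambda_H(h)$ is the determinant of $1-h$ on~$V$.
The fixed space of $h$ has dimension $[H:\langle h\rangle]-1$, so the determinant vanishes unless $h$ generates~$H$.
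If it does, its eigenvalues are the $n$-th roots of unity $\zeta\neq1$, each occurring once, and $\prod_{\zeta\neq1}(1-\zeta)=n$.

(b) By (a), the ring is zero unless $H$ is cyclic and $n\neq0$ in~$\bbF_\ell$.
In that case it is a localization of $\bbF_\ell[x]/(x^n-1)$, and the polynomial $x^n-1$ is separable.

(c) We may assume $H\neq1$, since $\lambda_1=1$.
Let $D(V)$ and $S(V)$ be the unit ball and sphere.
Every extension of separable commutative $H$-C*-algebras gives an exact triangle, because a completely positive contractive section exists by the Choi--Effros theorem and can be averaged over~$H$.

The sphere $S(V)$ is a finite $H$-CW-complex: identify it radially with the boundary of an invariant convex polytope and subdivide barycentrically.
All its isotropy groups are proper, as $V^H=0$.
The skeleta therefore give a finite filtration of $\Cont(S(V))$ whose subquotients are finite sums of suspensions of algebras $\Cont(H/L)$ with $L\lneq H$.
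So it suffices to show that $\unit/\lambda_H\cong\Cont(S(V))$.

Identifying $V$ with the open ball, we have an extension
\[
0\to\Cont_0(V)\to\Cont(D(V))\to\Cont(S(V))\to0.
\]
The ball is equivariantly contractible, so $\Cont(S(V))$ is a cone of the evaluation map $\mathrm{ev}_0\colon\Cont_0(V)\to\unit$.
In particular $\Cont_0(V)$ is a cell algebra.
Now let $\tau\colon\unit\to\Cont_0(V)$ be the Thom class, defined by the exterior algebra complex of~$V$, so that $\mathrm{ev}_0\circ\tau=\lambda_H$.
The Thom isomorphism theorem (\cite{Ati68}, \cite[Prop.\,3.2]{Seg68b}) says that $\Kth^L_*(\tau)$ is bijective for all $L\leq H$.
Hence $\tau$ is invertible, and $\lambda_H$ has the same cone as~$\mathrm{ev}_0$.
\end{proof}

\begin{Def}
A \emph{residue pair} for $G$ is a pair $(H,\gq)$ consisting of a subgroup $H\leq G$ and a prime $\gq\subset\Rep(H)$ with $\lambda_H\notin\gq$.
It \emph{lies over} the prime $(\res^G_H)^{-1}(\gq)$ of~$\Rep(G)$.
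By Lemma~\ref{Lem:Euler}(a), the group $H$ is then cyclic and its order is nonzero in~$k(\gq)$.
\end{Def}

\begin{Lem}[Segal]
\label{Lem:Segal}
Over every prime $\gp\subset\Rep(G)$ lies a residue pair, and any two such pairs are conjugate in~$G$.
\end{Lem}

\begin{proof}
\emph{Existence.}
Restriction to the cyclic subgroups is a finite injective ring map $\Rep(G)\to\prod_H\Rep(H)$.
By lying over, $\gp$ is the preimage of a prime $\gq\subset\Rep(H)$ for some cyclic~$H$, which we choose of least order.
We have $\Rep(H)=\bbZ[\widehat H]$ and $\lambda_H=\prod_{1\neq\chi\in\widehat H}(1-\chi)$.
If $\lambda_H\in\gq$, then $1-\chi\in\gq$ for some $\chi\neq1$.
Then $\gq$ is the preimage of a prime of $\Rep(H)/(1-\chi)=\Rep(\ker\chi)$, contradicting the choice of~$H$.

\emph{Uniqueness.}
Let $\ell$ be the characteristic of $\gp$ and $\Omega$ an algebraic closure of~$k(\gp)$.
Let $\mathcal O\subset\mathbb C$ be the ring generated by the $|G|$-th roots of unity, and fix a ring map $\pi\colon\mathcal O\to\Omega$.

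Suppose that $(H,\gq)$ lies over~$\gp$, and put $n=|H|$.
Since $k(\gq)$ is finite over $k(\gp)$, the map $\Rep(G)\to\Omega$ factors through a ring map $\varphi\colon\Rep(H)\to\Omega$ with kernel~$\gq$.
Since $n\neq0$ in~$\Omega$, the map $\pi$ is a bijection between the $n$-th roots of unity of $\mathcal O$ and of~$\Omega$.
By duality for finite abelian groups, there is thus an $h\in H$ with $\varphi(\chi)=\pi(\chi(h))$ for all $\chi\in\Rep(H)$.
It generates $H$ because $\varphi(\lambda_H)\neq0$, so it determines the pair $(H,\gq)$.

Let $h'$ arise in the same way from a second pair over~$\gp$.
It suffices to show that $h'$ is conjugate to~$h$.
By construction,
\begin{equation}
\label{eq:congruence}
\pi(f(h))=\pi(f(h'))
\end{equation}
for all characters $f$ of~$G$, and hence for all their $\mathcal O$-linear combinations.
Let $P$ be a Sylow $\ell$-subgroup of the centralizer $C_G(h)$, with $P=1$ if $\ell=0$.
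On the subgroup $HP=H\times P$, the function $\sum_{\chi\in\widehat H}\chi(h)^{-1}(\chi\times1)$ equals $n$ on $hP$ and zero elsewhere.
Let $f$ be the class function it induces on~$G$.
If the order of $g\in G$ is nonzero in~$\Omega$, a conjugate of $g$ lying in $hP$ must equal~$h$, and so
\[
f(g)=\frac{|\{x\in G\mid xgx^{-1}=h\}|}{|P|}.
\]
This applies to both $h$ and~$h'$.
The number $f(h)=[C_G(h):P]$ is nonzero in~$\Omega$, so \eqref{eq:congruence} gives $f(h')\neq0$, as required.
\end{proof}

\section{Residue objects}
\label{sec:residue}

We first realize the fields $k(\gq)$ in $\Cell{H}$ and then induce to~$G$.

\begin{Cons}
\label{Cons:Moore}
In $\Cell{H}$, put $M_\ell:=\unit/\ell$ if $\ell$ is prime, and $M_0:=\unit$.
As $\Rep(H)$ is torsion-free, $\Kth^H_*(M_\ell)$ is $\Rep(H)/\ell$, concentrated in degree zero.
Every morphism $\unit\to X$ killed by $\ell$ extends along the canonical map $\unit\to M_\ell$.
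Moreover
\begin{equation}
\label{eq:Moore}
\ell\cdot\id_{M_\ell}=0.
\end{equation}
Indeed, for $\ell$ prime (including $\ell=2$) the defining triangle gives an exact sequence $0=\Kth^H_1(M_\ell)\to\End(M_\ell)\to\Kth^H_0(M_\ell)=\Rep(H)/\ell$.

For a prime $\gq\subset\Rep(H)$ of characteristic $\ell$ with $\lambda_H\notin\gq$, define
\[
M(\gq):=(M_\ell)_\gq\in\Cell{H}.
\]
By Lemma~\ref{Lem:Euler}(b) we have $\Kth^H_*(M(\gq))=(\Rep(H)/\ell)_\gq=k(\gq)$, in degree zero.
\end{Cons}

\begin{Lem}
\label{Lem:splitting}
Suppose that $\lambda_H$ acts invertibly on $X\in\Cell{H}$ and that $\Kth^H_*(X)$ is an $\bbF_\ell$-vector space.
Then $X\cong\bigoplus_\gq X_\gq$, with $\gq$ as in Lemma~\ref{Lem:Euler}(b), and each $X_\gq$ is a coproduct of suspensions of~$M(\gq)$.
\end{Lem}

\begin{proof}
The class $\lambda_H$ acts invertibly on $X$, $X_\gq$ and $M(\gq)$, and it restricts to zero on every $L\lneq H$.
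So $\Kth^L_*$ vanishes on these objects, and isomorphisms between coproducts of their suspensions are detected by $\Kth^H_*$ alone.

Now $\Kth^H_*(X)$ is a module over the finite product $\prod_\gq k(\gq)$, so it is the direct sum of its localizations.
Thus $X\to\bigoplus_\gq X_\gq$ is an isomorphism.

Choose a homogeneous basis $x_i\colon\Sigma^{d_i}\unit\to X_\gq$ of the countable $k(\gq)$-vector space $\Kth^H_*(X_\gq)$.
Each $x_i$ is killed by~$\ell$, so it extends to $\Sigma^{d_i}M_\ell$.
Localizing these extensions at~$\gq$, we obtain a morphism
\[
\bigoplus_i\Sigma^{d_i}M(\gq)\longrightarrow(X_\gq)_\gq\cong X_\gq .
\]
On $\Kth^H_*$ it is $k(\gq)$-linear and sends the standard basis to the basis~$(x_i)$.
Hence it is an isomorphism.
\end{proof}

\begin{Def}
The \emph{residue object} at a prime $\gp\subset\Rep(G)$ is
\[
\kappa(\gp):=\Ind^G_HM(\gq)\in\Cell{G},
\]
where $(H,\gq)$ is any residue pair over~$\gp$.
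Conjugation by $g$ carries $M(\gq)$ to $M({}^g\gq)$.
So by Lemma~\ref{Lem:Segal} and Recollection~\ref{Rec:KK}(b), this object is well defined up to isomorphism.
\end{Def}

\begin{Prop}
\label{Prop:residue}
For every finite group~$G$:
\begin{enumerate}[\rm(a)]
\item If $A\in\Cell{G}$, then $A\otimes\kappa(\gp)$ is a (possibly empty) coproduct of suspensions of~$\kappa(\gp)$.
\item If $r\in\Rep(G)$, then $\kappa(\gp)/r\neq0$ if and only if $r\in\gp$. In particular $\kappa(\gp)\neq0$.
\item $\Cell{G}=\Loc{\kappa(\gp)\mid\gp\in\Spec(\Rep(G))}$.
\end{enumerate}
\end{Prop}

\begin{proof}
For (a) and~(b), let $(H,\gq)$ be a residue pair over~$\gp$, of characteristic~$\ell$.

(a) Put $X:=\Res^G_HA\otimes M(\gq)$.
The elements outside~$\gq$, among them~$\lambda_H$, act invertibly on~$X$, so $X\cong X_\gq$.
The group $\Kth^H_*(X)$ is an $\bbF_\ell$-vector space: by \eqref{eq:Moore} if $\ell>0$, and because $\gq\cap\bbZ=0$ if $\ell=0$.
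By Lemma~\ref{Lem:splitting}, $X$ is a coproduct of suspensions of $M(\gq)$.
The claim follows, since $A\otimes\kappa(\gp)\cong\Ind^G_HX$ by the projection formula.

(b) Put $s:=\res^G_H(r)$.
The projection formula gives $\kappa(\gp)/r\cong\Ind^G_H(M(\gq)/s)$.
If $r\notin\gp$, then $s\notin\gq$ and $M(\gq)/s=0$.
If $r\in\gp$, then $s$ acts as zero on $\Kth^H_*(M(\gq))=k(\gq)$.
Hence $\Kth^H_*(M(\gq)/s)\neq0$, and $\kappa(\gp)/r\neq0$ by~\eqref{eq:K-Ind}.

(c) Let $\cat L_G$ be the right-hand side.
It is generated by the objects $\Ind^G_HM(\gq)$ for all residue pairs $(H,\gq)$.
We argue by induction on~$|G|$.
For $L\lneq G$, a residue pair for $L$ is also one for~$G$, so $\Ind^G_L$ maps $\cat L_L=\Cell{L}$ into~$\cat L_G$.
Therefore $\Cont(G/L)\in\cat L_G$ for all proper subgroups~$L$, and it remains to show that $\unit\in\cat L_G$.

By Lemma~\ref{Lem:Euler}(c) we have $\unit/\lambda_G\in\cat L_G$.
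By Lemma~\ref{Lem:telescope}, it is therefore enough that $\cat L_G$ contains $E:=\unit[\lambda_G^{-1}]$.
By the same lemma, it is enough that it contains $E_\bbQ$ and $E/\ell$ for all prime numbers~$\ell$.
Each of these objects satisfies the hypotheses of Lemma~\ref{Lem:splitting} with $H=G$, using \eqref{eq:Moore} for $E/\ell$.
So each is a coproduct of suspensions of residue objects.
\end{proof}

\section{Stratification for finite groups}
\label{sec:strat}

We now deduce the two theorems of the Introduction from Proposition~\ref{Prop:residue}.

\subsection{Localizing tensor ideals}
For $A\in\Cell{G}$, set
\[
\sigma(A):=\{\gp\in\Spec(\Rep(G))\mid A\otimes\kappa(\gp)\neq0\}.
\]
For a class of objects~$\cat E$, let $\sigma(\cat E)$ be the union of the $\sigma(A)$ with $A\in\cat E$.
The kernel of $-\otimes\kappa(\gp)$ is localizing, so $\sigma(\Loc{\cat E})=\sigma(\cat E)$.
As usual, $V(I)$ denotes the set of primes containing~$I$.

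\begin{Lem}
\label{Lem:sigma}
For all $A,B\in\Cell{G}$:
\begin{enumerate}[\rm(a)]
\item $\tensLoc{A}=\Loc{\kappa(\gp)\mid\gp\in\sigma(A)}$. In particular, $\sigma(A)=\varnothing$ only if $A=0$.
\item $\sigma(A\otimes B)=\sigma(A)\cap\sigma(B)$.
\item $\sigma(\unit/r)=V(r)$ for all $r\in\Rep(G)$, and $\sigma(\kappa(\gp))=\{\gp\}$ for all primes~$\gp$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By Proposition~\ref{Prop:residue}(a), the right-hand side is a tensor ideal and contains $A\otimes\kappa(\gp)$ for every prime~$\gp$.
By Proposition~\ref{Prop:residue}(c), it then contains $A\otimes\unit=A$.
Conversely, if $\gp\in\sigma(A)$, then a suspension of $\kappa(\gp)$ is a direct summand of $A\otimes\kappa(\gp)\in\tensLoc{A}$.

(b) Write $B\otimes\kappa(\gp)$ as a coproduct of suspensions of $\kappa(\gp)$.
The index set is nonempty exactly when $\gp\in\sigma(B)$.
Now tensor with~$A$.

(c) The first equality is Proposition~\ref{Prop:residue}(b).
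Suppose $\gp'\in\sigma(\kappa(\gp))$.
Then $X:=\kappa(\gp)\otimes\kappa(\gp')$ is a nonempty coproduct of suspensions of $\kappa(\gp)$, and also of $\kappa(\gp')$.
Hence $r\in\gp\Leftrightarrow X/r\neq0\Leftrightarrow r\in\gp'$, that is, $\gp'=\gp$.
Finally, $\sigma(\kappa(\gp))$ is nonempty by~(a).
\end{proof}

\begin{Thm}
\label{Thm:classification}
The map $\cat L\mapsto\sigma(\cat L)$ is a bijection from the localizing tensor ideals of $\Cell{G}$ to the subsets of $\Spec(\Rep(G))$.
Its inverse is $Y\mapsto\Loc{\kappa(\gp)\mid\gp\in Y}$.
\end{Thm}

\begin{proof}
The subcategory $\Loc{\kappa(\gp)\mid\gp\in Y}$ is a tensor ideal by Proposition~\ref{Prop:residue}(a), and $\sigma$ sends it to $Y$ by Lemma~\ref{Lem:sigma}(c).
By Lemma~\ref{Lem:sigma}(a), every localizing tensor ideal $\cat L$ equals $\Loc{\kappa(\gp)\mid\gp\in\sigma(\cat L)}$.
\end{proof}

It remains to express this classification in the terms of Recollection~\ref{Rec:support}.

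\subsection{The Balmer spectrum}
The ring $\Rep(G)$ is noetherian, being finite over~$\bbZ$.
For each ideal $I$ choose generators $r_1,\ldots,r_m$ and put
\[
\Kos(I):=\unit/r_1\otimes\cdots\otimes\unit/r_m.
\]
This object is compact, and $\sigma(\Kos(I))=V(I)$ by Lemma~\ref{Lem:sigma}.

\begin{Lem}
\label{Lem:closed}
If $A$ is compact, then $\sigma(A)=\{\gp\mid\uK(A)_\gp\neq0\}$, and this set is Zariski closed.
\end{Lem}

\begin{proof}
The right-hand side is closed because $\uK(A)$ is finitely generated.

The elements outside $\gp$ act invertibly on $\kappa(\gp)$, so $A\otimes\kappa(\gp)\cong A_\gp\otimes\kappa(\gp)$.
If $\uK(A)_\gp=0$, then $A_\gp=0$ and therefore $\gp\notin\sigma(A)$.

Suppose that $\uK(A)_\gp\neq0$.
For any object $X$ and any $r\in\gp$, there is an exact sequence
\[
0\to\uK(X)/r\uK(X)\to\uK(X/r)\to\{x\in\uK(X)\mid rx=0\}\to0.
\]
By Nakayama's lemma, if $\uK(X)$ is a nonzero finitely generated $\Rep(G)_\gp$-module, then so is $\uK(X/r)$.
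Starting from $X=A_\gp$ and running through the generators of~$\gp$, we get $A\otimes\unit_\gp\otimes\Kos(\gp)\neq0$.
By Lemma~\ref{Lem:sigma}, there is thus a prime
\[
\gp'\in\sigma(A)\cap\sigma(\unit_\gp)\cap V(\gp).
\]
For $r\notin\gp$ we have $\unit_\gp/r=0$, so $\sigma(\unit_\gp)\cap V(r)=\varnothing$ and $r\notin\gp'$.
Hence $\gp=\gp'\in\sigma(A)$.
\end{proof}

\begin{Thm}
\label{Thm:Spc}
The map $\rho\colon\Spc(\Cell{G}^c)\to\Spec(\Rep(G))$ is a homeomorphism, and $\supp(A)=\rho^{-1}(\sigma(A))$ for every compact~$A$.
\end{Thm}

\begin{proof}
Let $A$ be compact.
By Lemma~\ref{Lem:closed} we have $\sigma(A)=V(I)$ for an ideal~$I$, so $\tensLoc{A}=\tensLoc{\Kos(I)}$ by Lemma~\ref{Lem:sigma}(a).
As a localizing subcategory, this ideal is generated by the compact objects $A\otimes\Cont(G/H)$, and also by the compact objects $\Kos(I)\otimes\Cont(G/H)$.
By Recollection~\ref{Rec:KK}(d), $A$ and $\Kos(I)$ therefore generate the same thick tensor ideal of $\Cell{G}^c$.
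For every prime $\cat P$ we conclude that
\[
A\notin\cat P
\;\Longleftrightarrow\;
\Kos(I)\notin\cat P
\;\Longleftrightarrow\;
I\subseteq\rho(\cat P)
\;\Longleftrightarrow\;
\rho(\cat P)\in\sigma(A).
\]
This proves the formula for supports.
It also shows that $\rho(\cat P)$ determines~$\cat P$, so $\rho$ is injective.

Given~$\gp$, the compact objects $A$ with $A\otimes\kappa(\gp)=0$ form a proper thick tensor ideal.
It is prime by Lemma~\ref{Lem:sigma}(b), and $\rho$ sends it to $\gp$ by Lemma~\ref{Lem:sigma}(c).
So $\rho$ is bijective.
It carries the basic closed sets $\supp(A)$ to the sets $\sigma(A)$ with $A$ compact, and these are exactly the Zariski closed sets.
\end{proof}

\subsection{Balmer--Favi supports}
\label{subsec:BF}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $\cat T=\Cell{G}$, and identify $\Spc(\cat T^c)$ with the noetherian space $\Spec(\Rep(G))$ by Theorem~\ref{Thm:Spc}.
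By Theorem~\ref{Thm:classification}, we only need to show that $\sigma$ is the countable Balmer--Favi support.

Let $Y$ be specialization closed.
Since $e_Y\in\Loc{\cat T^c_Y}$, we have $\sigma(e_Y)\subseteq Y$.
If $\gp\in Y$, then $\Kos(\gp)\in\cat T^c_Y$, so $f_Y\otimes\Kos(\gp)=0$ and $\gp\notin\sigma(f_Y)$.
On the other hand, tensoring the triangle $e_Y\to\unit\to f_Y\to\Sigma e_Y$ with $\kappa(\gp)\neq0$ shows that every prime lies in $\sigma(e_Y)$ or in $\sigma(f_Y)$.
Therefore $\sigma(e_Y)=Y$, and $\sigma(f_Y)$ is the complement of~$Y$.

It follows that $\sigma(g(\gp))=Y_1\smallsetminus Y_2=\{\gp\}$.
By Lemma~\ref{Lem:sigma}(a) and~(b), we have $g(\gp)\otimes A\neq0$ if and only if $\gp\in\sigma(A)$.
\end{proof}

\begin{Rem}
\label{Rem:ideals}
For $G\neq1$, the support cannot classify all localizing subcategories.
Let $t$ be the automorphism of $\Cont(G)$ given by right translation by an element of order $n>1$.
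It acts trivially on $\Kth^G_*(\Cont(G))\cong\bbZ$, which is generated by the class of the unit.
So $X:=\cone(2-t)$ satisfies $\KK^G_*(\unit,X)=0$.
But $X\neq0$, because $2-t$ has determinant $(2^n-1)^{|G|/n}$ on the non-equivariant group $\Kth_0(\Cont(G))\cong\bbZ^{|G|}$.
Thus $X\notin\Loc{\unit}$, and $\Loc{\unit}$ and $\Cell{G}$ are distinct localizing subcategories with full support.
\end{Rem}

\begin{Rem}
The same proof stratifies the enlargement $\Cell{G}_{\mathrm{big}}$ constructed in \cite[App.\,A]{DM24}.
That category has the same compact generators, and it carries restriction and induction functors satisfying the projection formula.
One only has to allow arbitrary small coproducts throughout, and bases of any cardinality in Lemma~\ref{Lem:splitting}.
\end{Rem}

\end{document}
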